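# Rotating the marks: a short proof of the continuity theorem for vaccinated branching processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball, González, Martínez and Slavtchova-Bojkova proved that the mean of a pruning-monotone functional of a Crump–Mode–Jagers process is monotone and uniformly continuous in the vaccination policy. We derive both cases of their continuity theorem from one pathwise inequality, obtained by adding δ modulo 1 to the uniform marks that decide which births are aborted. Their results on distribution functions and quantiles follow. We also make two necessary corrections to the printed statements.

## 1. The theorem

Let $Z$ be a Crump–Mode–Jagers branching process started at time 0 from a fixed finite number of individuals. Individuals have independent, identically distributed life histories, each consisting of a lifetime and a point process of childbearing ages. Let $R$ be the number of children of an individual. Put
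$$m=\mathrm E R,\qquad c=\max(0,1-1/m).$$
As in [1], $Z$ is *non-explosive*: almost surely, only finitely many individuals are born by any finite time.

We identify $Z$ with its family forest, labelled with birth and death times. A *birth* is a non-initial individual $v$, and $b_v$ is its birth time. Births carry marks $U_v$, uniform on $(0,1]$ and independent of each other and of $Z$.

A *pruning* of $Z$ is what remains after deleting some births together with all their descendants. A *policy* is a measurable function $\alpha:[0,\infty)\to[0,1]$. The vaccinated process $Z_\alpha$ is the pruning obtained by deleting the births with $U_v\le\alpha(b_v)$. Thus
$$\beta\le\alpha\quad\Longrightarrow\quad Z_\alpha\subseteq Z_\beta. \tag{1}$$

Let $\mathcal P$ be the class of measurable $[0,\infty]$-valued functionals $f$ such that $f(S)\le f(S')$ for prunings $S\subseteq S'$. Examples are the extinction time, the maximal population size and the total number of births. Write $f\in\mathcal P_t$ if, in addition, deleting all births after time $t$ does not change $f$. This holds whenever $f\in\mathcal P$ depends only on the population sizes during $[0,t]$, which is the definition in [1].

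Put $\mu_\alpha=\mathrm E f(Z_\alpha)$. Let $\|\cdot\|$ and $\|\cdot\|_t$ be the supremum norms over $[0,\infty)$ and $[0,t]$. Let $\mathcal A(c,t_0)$ be the set of policies that are at least $c$ on $[t_0,\infty)$.

**Theorem 1** ([1, Theorems 3.1 and 3.2]). *Let $f\in\mathcal P$. Then $\mu_\alpha$ is nonincreasing in $\alpha$. Moreover:*

**(a)** *Suppose that $f\in\mathcal P_t$ and that all the variables $f(Z_\alpha)$ are dominated by one integrable random variable. Then $\alpha\mapsto\mu_\alpha$ is uniformly continuous for $\|\cdot\|_t$ on the set of all policies.*

**(b)** *Suppose that $m<\infty$, $\mathrm P(R=1)<1$ and $t_0\ge0$. Suppose that the variables $f(Z_\alpha)$, $\alpha\in\mathcal A(c,t_0)$, are dominated by one integrable random variable. Then $\alpha\mapsto\mu_\alpha$ is uniformly continuous for $\|\cdot\|$ on $\mathcal A(c,t_0)$.*

The condition $\mathrm P(R=1)<1$ is not printed in [1], but the proof there uses it tacitly. Statement (b) is false for every process that this condition excludes (Section 5).

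## 2. Previous work and what is new

González, Martínez and Slavtchova-Bojkova [3, 4] used integral equations to prove monotonicity and continuity for the extinction time under constant policies, in Bellman–Harris and Sevast'yanov processes. Theorem 1 and the construction of $Z_\alpha$ are due to Ball, González, Martínez and Slavtchova-Bojkova [1], who later studied the total progeny in [2].

The proof in [1] is the simplest earlier proof of Theorem 1 that I know. It builds $Z_\alpha$ and $Z_{\alpha'}$ from the same marks and has four steps:

1. Split both expectations on the event that some relevant mark lies between $\alpha(b_v)$ and $\alpha'(b_v)$.
2. Condition on $Z$ and compute the probability of this event by a product formula.
3. Since the event depends on the pair $(\alpha,\alpha')$, recover uniformity by comparing with a pair of constant policies.
4. For (b), represent $Z_\alpha$ as a second thinning of an already thinned process, rescale the policies, and repeat steps 1–3.

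**The new ingredient is a different coupling.** We rotate the marks of the second process, so that the comparison can fail only if some mark is close to 1. This exceptional event is the same for all pairs of policies within distance $\delta$. Uniformity is then automatic, and the probability of the event need not be computed. Steps 2, 3 and 4 disappear, and (a) and (b) become two instances of Lemma 2.

We keep from [1] the marks, the deduction of monotonicity from (1), and the use of almost sure finiteness and dominated convergence. Shifting modulo 1 is a familiar device elsewhere, for example in Monte Carlo integration [6].

The only branching-process result needed, here as in [1], is the classical extinction criterion [5, Chapter I]: *a Galton–Watson tree whose offspring number $X$ satisfies $\mathrm EX\le1$ and $\mathrm P(X=1)<1$ is almost surely finite.* Its short proof is recalled in the appendix.

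## 3. The proof

For a policy $\beta$, let $W_\beta$ be the supremum of the marks of the births in $Z_\beta$, with $\sup\emptyset=0$.

**Lemma 2.** *Let $f\in\mathcal P$ and $0\le\delta\le1$. If the policies $\beta,\alpha,\alpha'$ satisfy $\beta\le\alpha$ and $\alpha'\le\alpha+\delta$, then*
$$\mu_\alpha\le\mu_{\alpha'}+\mathrm E\big[f(Z_\beta);\,W_\beta>1-\delta\big].$$

*Proof.* Put $U'_v=U_v+\delta \pmod 1$, with values in $(0,1]$. These are again independent uniform marks, independent of $Z$. So the process $Z'$ built from them with policy $\alpha'$ has $\mathrm Ef(Z')=\mu_{\alpha'}$.

If $W_\beta\le1-\delta$, then every birth $v$ in $Z_\alpha\subseteq Z_\beta$ satisfies
$$U'_v=U_v+\delta>\alpha(b_v)+\delta\ge\alpha'(b_v).$$
Since $Z_\alpha$ contains the ancestors of its members, it follows that $Z_\alpha\subseteq Z'$, and so $f(Z_\alpha)\le f(Z')$. If $W_\beta>1-\delta$, use $f(Z_\alpha)\le f(Z_\beta)$ instead. Take expectations. ∎

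*Proof of Theorem 1.* Monotonicity is immediate from (1).

Suppose that $\beta$ is a policy with $\mu_\beta<\infty$ and $Z_\beta$ almost surely finite. For all $\alpha,\alpha'\ge\beta$ with $\|\alpha-\alpha'\|\le\delta\le1$, Lemma 2 applied in both directions gives
$$|\mu_\alpha-\mu_{\alpha'}|\le\mathrm E\big[f(Z_\beta);\,W_\beta>1-\delta\big]. \tag{2}$$
Since $Z_\beta$ has finitely many marks, $W_\beta<1$ almost surely. By dominated convergence, the right side of (2) tends to 0 as $\delta\downarrow0$. Hence $\mu$ is uniformly continuous on $\{\alpha:\alpha\ge\beta\}$.

It remains to choose $\beta$. In both cases the domination hypothesis gives $\mu_\beta<\infty$.

**(a)** Take $\beta=1_{(t,\infty)}$. Then $Z_\beta$ is finite by non-explosion. The claim follows because $\mu_\alpha=\mu_{\alpha\vee\beta}$ and $\|\alpha\vee\beta-\alpha'\vee\beta\|=\|\alpha-\alpha'\|_t$.

**(b)** Take $\beta=c\,1_{[t_0,\infty)}$, so that $\{\alpha:\alpha\ge\beta\}=\mathcal A(c,t_0)$. Starting from any individual, follow only those births whose marks exceed $c$. This gives a Galton–Watson tree whose offspring number $X$ has mean $(1-c)m\le1$. Also $\mathrm P(X=1)<1$: if $c=0$ then $X=R$, and if $c>0$ then $\mathrm P(X=0)=\mathrm E c^R>0$. So almost surely all of these countably many trees are finite. The forest $Z_\beta$ is covered by those rooted at the finitely many individuals born by time $t_0$, including the initial ones. Hence $Z_\beta$ is finite. ∎

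**Remark.** The lemma uses only that, given $Z$, the joint law of the marks is invariant under a common rotation. So (a) holds with the same proof for such dependent marks, for instance when siblings share one mark.

## 4. Distribution functions and quantiles

The proof of the main theorem is complete. We now recover its consequences [1, Theorems 3.3 and 3.4].

Let $F_\alpha(x)=\mathrm P(f(Z_\alpha)\le x)$. The functional $1_{\{f>x\}}$ is bounded by 1, and it lies in $\mathcal P$ or $\mathcal P_t$ whenever $f$ does. So $F_\alpha(x)$ is nondecreasing in $\alpha$. Also, if $Z_\beta$ is almost surely finite, (2) gives
$$\sup_x|F_\alpha(x)-F_{\alpha'}(x)|\le\mathrm P(W_\beta>1-\delta) \tag{3}$$
for all $\alpha,\alpha'\ge\beta$ with $\|\alpha-\alpha'\|\le\delta$. This already proves continuity, uniformly in the policy, in $f$ and in $x$.

To express the bound as in [1], let $\phi_\beta$ be the probability generating function of the number of births in $Z_\beta$, and put
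$$d_\beta(\varepsilon)=1-\min\{s\in[0,1]:\phi_\beta(s)\ge1-\varepsilon\}.$$

**Corollary 3.** *Let $f\in\mathcal P$ and $\varepsilon>0$. Suppose that $Z_\beta$ is almost surely finite and that $\beta$ takes values in $[0,\kappa]\cup\{1\}$, where $0\le\kappa<1$. Then*
$$\sup_x|F_\alpha(x)-F_{\alpha'}(x)|\le\varepsilon$$
*whenever $\alpha,\alpha'\ge\beta$ and $\|\alpha-\alpha'\|\le(1-\kappa)\,d_\beta(\varepsilon)$.*

*Proof.* Put $\delta=(1-\kappa)d_\beta(\varepsilon)$. Fix $Z$ and a finite pruning $S$. The event $Z_\beta=S$ says that $U_v>\beta(b_v)$ for births in $S$, and that $U_v\le\beta(b_v)$ for births outside $S$ whose parent is in $S$. Conditionally on this event, the marks in $S$ are therefore independent and uniform on the intervals $(\beta(b_v),1]$. These intervals have length at least $1-\kappa$. Averaging over $S$ and $Z$ gives
$$\mathrm P(W_\beta\le1-\delta)\ge\phi_\beta\Big(1-\frac{\delta}{1-\kappa}\Big)\ge1-\varepsilon.$$
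Now apply (3). ∎

The two choices of $\beta$ from Section 3 give the following.

- For $f\in\mathcal P_t$, take $\beta=1_{(t,\infty)}$ and $\kappa=0$, and replace $\alpha,\alpha'$ by $\alpha\vee\beta,\alpha'\vee\beta$. This is [1, Theorem 3.3(b)], with the same constant.
- For $m<\infty$ and $\mathrm P(R=1)<1$, take $\beta=c\,1_{[t_0,\infty)}$ and $\kappa=c$. This is [1, Theorem 3.3(c)], with tolerance $(1-c)d_\beta(\varepsilon)$ in place of the printed $d_\beta(\varepsilon)$. Section 5 shows that the extra factor is necessary. If $m=\infty$, then $c=1$, $Z_\beta$ is finite by non-explosion, and $\kappa=0$ gives the printed tolerance.

Now fix $0<p<1$ and let $q_\alpha=\inf\{x:F_\alpha(x)\ge p\}$. Since $F_\alpha$ is nondecreasing in $\alpha$, the quantile $q_\alpha$ is nonincreasing in $\alpha$.

**Corollary 4.** *Let $f\in\mathcal P_t$, $q_\alpha<\infty$ and $\|\alpha_n-\alpha\|_t\to0$. Then $q_{\alpha_n}\to q_\alpha$ if either (i) $\alpha_n\ge\alpha$ for all $n$, or (ii) $F_\alpha(x)>p$ for all $x>q_\alpha$.*

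*Proof.* This is the standard argument for convergence of quantiles. By Theorem 1(a), $F_{\alpha_n}(x)\to F_\alpha(x)$ for every $x$. If $x<q_\alpha$, then $F_\alpha(x)<p$, so $q_{\alpha_n}\ge x$ for large $n$. For the upper bound, (i) gives $q_{\alpha_n}\le q_\alpha$. Under (ii), each $x>q_\alpha$ has $F_{\alpha_n}(x)>p$, and hence $q_{\alpha_n}\le x$, for large $n$. ∎

Condition (ii) holds if $F_\alpha$ is strictly increasing at $q_\alpha$, because $F_\alpha(q_\alpha)\ge p$. This proves [1, Theorem 3.4].

## 5. The two corrections are necessary

**The case $R=1$ almost surely.** Here $c=0$, so $\mathcal A(c,t_0)$ contains every policy. Let $f$ be the indicator that the forest is infinite, a bounded member of $\mathcal P$. Each initial individual starts one infinite line of descent, so $\mu_\alpha=1$ for $\alpha\equiv0$. For $\alpha\equiv\delta>0$, every line is almost surely cut, so $\mu_\alpha=0$. Thus Theorems 3.2(b) and 3.3(c) of [1] require $\mathrm P(R=1)<1$.

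**The factor $1-c$.** Take any process with $1<m<\infty$, and let $t_0=0$. Let $f$ count births, and set $\alpha=\beta\equiv c$ and $\alpha'\equiv1$. Then
$$\|\alpha-\alpha'\|=1-c,\qquad F_{\alpha'}(0)-F_\alpha(0)=1-\phi_\beta(0).$$
The function $\phi_\beta$ is strictly increasing, since $Z_\beta$ is finite and contains a birth with positive probability. Given $\lambda\in(1-c,1]$, put
$$s=1-\frac{1-c}{\lambda}\in(0,1),\qquad\varepsilon=1-\phi_\beta(s).$$
Then $\|\alpha-\alpha'\|=\lambda\,d_\beta(\varepsilon)$, but $F_{\alpha'}(0)-F_\alpha(0)>\varepsilon$. Taking $\lambda=1$ contradicts the printed tolerance in [1, Theorem 3.3(c)]. Since $\lambda$ was arbitrary, the factor $1-c$ supplied by Corollary 3 is the largest constant that works.

## Appendix: the extinction criterion

Let $\mathrm EX\le1$, and let $q$ be the probability that the Galton–Watson tree is finite, so that $q=\mathrm E q^X$. Suppose $q<1$. Bernoulli's inequality $q^k\ge1-k(1-q)$, which is strict for $k\ge2$, gives
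$$q=\mathrm Eq^X\ge1-(1-q)\,\mathrm EX\ge q.$$
Equality throughout forces $X\le1$ almost surely and $\mathrm EX=1$. Hence $\mathrm P(X=1)=1$. ∎

## References

1. F. Ball, M. González, R. Martínez and M. Slavtchova-Bojkova, Stochastic monotonicity and continuity properties of functions defined on Crump–Mode–Jagers branching processes, with application to vaccination in epidemic modelling. *Bernoulli* **20** (2014), 2076–2101. arXiv:1410.6020.
2. F. Ball, M. González, R. Martínez and M. Slavtchova-Bojkova, Total progeny of Crump–Mode–Jagers branching processes: an application to vaccination in epidemic modelling. In *Branching Processes and Their Applications*, Lecture Notes in Statistics **219**, Springer, 2016, 257–267.
3. M. González, R. Martínez and M. Slavtchova-Bojkova, Stochastic monotonicity and continuity properties of the extinction time of Bellman–Harris branching processes: an application to epidemic modelling. *J. Appl. Probab.* **47** (2010), 58–71.
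4. M. González, R. Martínez and M. Slavtchova-Bojkova, Time to extinction of infectious diseases through age-dependent branching models. In *Workshop on Branching Processes and Their Applications*, Lecture Notes in Statistics **197**, Springer, 2010, 241–256.
5. K. B. Athreya and P. E. Ney, *Branching Processes*. Springer, 1972.
6. R. Cranley and T. N. L. Patterson, Randomization of number theoretic methods for multiple integration. *SIAM J. Numer. Anal.* **13** (1976), 904–914.
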